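\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Helmholtz-Weyl decomposition on a moving domain and time periodic Navier-Stokes flows whose harmonic part is not small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanno, Okabe and Ushikoshi constructed time periodic Navier-Stokes flows in a moving bounded domain of $\R^3$ when the harmonic part of the boundary data is small in $L^3$ at every time. We show that the underlying Helmholtz-Weyl decomposition is $C^\infty$ in time, and we weaken the smallness condition to the positivity of a time average. This admits arbitrarily large fluxes if they are of short duration or cross a narrow gap. Rapidly oscillating fluxes of any amplitude may be added. In a moving spherical shell we prove that the radial flow is linearly stable for every flux. For fluxes with a bounded number of sign changes, we then obtain periodic solutions under a bound on the remaining data which is uniform in the flux and tends to infinity with it. No symmetry of the data is assumed.
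\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary components $\Gamma_0,\dots,\Gamma_K$. A solenoidal field $b$ on $\Omega$ splits as
\[
b=h+\rot w,
\]
where $h$ is free of divergence and rotation and is normal to $\pt\Omega$. See Kozono and Yanagisawa \cite{KY1} for the $L^r$-theory. The harmonic part $h$ is determined by the fluxes of $b$ through the $\Gamma_j$.

Kanno, Okabe and Ushikoshi \cite{KOU} let the domain move and proved that $h$ and $w$ inherit $C^0$ and $C^1$ regularity in time from $b$. They applied this to the time periodic problem
\begin{equation}\tag{N-S}
\begin{cases}
\pt_tv-\Delta v+v\cdot\nabla v+\nabla\pi=f,\quad \Div v=0&\text{in }\Omega(t),\\
v=\beta&\text{on }\pt\Omega(t).
\end{cases}
\end{equation}
Their Theorem 2.3 gives a $T$-periodic weak solution provided the harmonic field $h(t)$ with the same fluxes as $\beta(t)$ satisfies
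\begin{equation}\label{KOU}
\sup_{t}\|h(t)\|_{L^3(\Omega(t))}<1/C_s,
\end{equation}
where $C_s$ is the best constant of $H^1_0\subset L^6$. Our main purpose is to go beyond \eqref{KOU}.

Periodic weak solutions in moving domains with small $\beta$ are due to Miyakawa and Teramoto \cite{MT}. In a fixed domain, conditions like \eqref{KOU} were used by Kozono and Yanagisawa \cite{KY2} and Okabe \cite{Ok}; see also \cite{BP,Ko}. Morimoto \cite{Mo} allowed arbitrary fluxes for symmetric plane periodic flows. For steady flows, Korobkov, Pileckas and Russo \cite{KPR} allowed arbitrary fluxes in the plane and axisymmetric cases. Without symmetry, Fujita and Morimoto \cite{FM} treated steady data close to a large multiple of a harmonic gradient. They exclude a countable set of multiples, and the required closeness depends on the multiple. See also Morimoto and Ukai \cite{MU}.

We proceed in three steps. First, we determine the exact range of Hopf's extension method. The flux may be carried by any solenoidal field, and the resulting quadratic form needs to be positive only on average over a period. A carrier modelled on the bending of a thin plate then shows that a gap of width $d$ between two boundary components admits fluxes of order $1/d$. In the example of Remark \ref{rem:gap}, the fluxes admitted by \eqref{KOU} tend to zero with $d$.

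The extension method cannot handle all fluxes, as Takeshita \cite{Ta} observed, and the other two steps leave its range. In the second step we show that solvability survives perturbations of the flux which are only weakly small.

The third step concerns the moving spherical shell, the example of \cite[Corollary 2.5]{KOU}. Here the difficulty is that the energy of a perturbation of the radial flow can grow at a rate proportional to the flux. Related flows with swirl are in fact unstable \cite{IM}. We show that, for each spherical harmonic, the no-slip condition makes the boundary values of a weighted primitive of the vorticity equal to averages of its interior values. The oscillation of this primitive therefore obeys a maximum principle, and a large flux speeds up its decay. As a result, arbitrary remaining data are admissible once the flux is \emph{large} enough.

We do not prove existence for arbitrary fluxes together with arbitrary remaining data, and we know of no counterexample. Even in the shell, a bounded range of flux amplitudes is left open when the remaining data are large.

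Section 2 contains the statements and Section 3 some preliminaries. Section 4 treats the decomposition, Section 5 the periodic problem in general domains, and Section 6 the shell.

\section{Main results}
\subsection{Notations and setting}
\begin{assumption}
$\wt\Omega\subset\R^3$ is a smooth bounded domain with boundary components $\wt\Gamma_0,\dots,\wt\Gamma_K$, $K\ge1$. As in \cite{KY1,KOU}, finitely many disjoint cuts make it simply connected. The maps $X_t:\overline{\wt\Omega}\to\overline{\Omega(t)}$, $t\in\R$, are diffeomorphisms, jointly $C^\infty$ in space and time, with $J=\det DX_t>0$. We put $\Gamma_j(t)=X_t(\wt\Gamma_j)$.
\end{assumption}

Functions are pulled back by $\wt p=p\circ X_t$. Vector fields correspond through the Piola transform
\[
u=P_t\wt u:=(J^{-1}DX_t\,\wt u)\circ X_t^{-1}.
\]
In \cite{KOU}, $J$ depends only on $t$ and the factor $J^{-1}$ is omitted, which does not change any regularity class.

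We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$ on the domain at hand. We put $V(\Omega)=H^1_{0,\sigma}(\Omega)$ and give $H^{-1}$ the norm dual to $\|\nabla\cdot\|$. The first Stokes eigenvalue is $\lambda_1(\Omega)$, and $Q_T=\bigcup_{0<t<T}\Omega(t)\times\{t\}$.

For (N-S) we always assume, as in \cite{KOU}, that $X,f,\beta$ are $T$-periodic, $f\in L^2(Q_T)$, $\wt\beta\in C^1(\R;H^{1/2}(\pt\wt\Omega))$, and
\[
\sum_{j=0}^KF_j(t)=0,\qquad F_j(t):=\int_{\Gamma_j(t)}\beta\cdot\nu\,dS.
\]
We write $F=(F_1,\dots,F_K)$.

\begin{definition}
A $T$-periodic solenoidal field $v$ with trace $\beta$ is a \emph{periodic weak solution} of (N-S) if $\wt v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and
\[
\int_0^T\{-(v,\pt_t\phi)+(\nabla v,\nabla\phi)+(v\cdot\nabla v,\phi)-(f,\phi)\}\,dt=0
\]
for every $T$-periodic $\phi$ with $\wt\phi\in C^1(\R;V(\wt\Omega))$.
\end{definition}
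Such a solution is weakly continuous in time and satisfies $v(T)=v(0)$.

\subsection{Domain dependence of the Helmholtz-Weyl decomposition}
Let $V_{\rm har}(\Omega)$ consist of the gradients of harmonic functions which vanish on $\Gamma_0$ and are constant on each $\Gamma_j$. Its elements are parametrized by their fluxes through $\Gamma_1,\dots,\Gamma_K$. Let $X_{\rm har}(\Omega)$ consist of the smooth fields which are free of divergence and rotation and tangent to $\pt\Omega$. Let $Z_\sigma(\Omega)$ consist of the solenoidal fields which are tangent to $\pt\Omega$ and orthogonal to $X_{\rm har}(\Omega)$.

\begin{proposition}[{\cite[Theorems 2.1 and 2.4]{KY1}}]\label{prop:KY}
Let $k\ge1$ be an integer and $1<r<\infty$. Every $g\in W^{k,r}(\Omega)$ has a unique decomposition $g=h+\rot w+\nabla p$ with $h\in V_{\rm har}$, $w\in Z_\sigma\cap W^{k+1,r}$ and $p\in W^{k+1,r}\cap W^{1,r}_0$.
\end{proposition}

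\begin{theorem}\label{thm:HW}
Let $\mathcal H(t):\wt g\mapsto(\wt h,\wt w,\wt p)$ be this decomposition on $\Omega(t)$, pulled back to $\wt\Omega$. Then $\mathcal H$ is a $C^\infty$ function of $t$ in the norm of operators from $W^{k,r}$ to $W^{k,r}\times W^{k+1,r}\times W^{k+1,r}$. In particular, for each $0\le n\le\infty$, the three components are $C^n$ in time if $\wt g$ is.
\end{theorem}

The case $k=1$, $n\le1$ of the last assertion is in \cite[Section 2.2]{KOU}.

We denote by $h_j(t)\in V_{\rm har}(\Omega(t))$ the field with flux $\delta_{ij}$ through $\Gamma_i(t)$, $1\le i\le K$. The field in \eqref{KOU} is then $h=\sum_jF_jh_j$.

\subsection{Existence of time periodic solutions}
For a solenoidal field $a$ on $\Omega$ and $F\in\R^K$, put
\[
\lambda(\Omega;a)=\inf_{u\in V(\Omega),\ \|u\|=1}\{\|\nabla u\|^2+(u\cdot\nabla a,u)\},
\qquad \Lambda(\Omega,F)=\sup_a\lambda(\Omega;a).
\]
The supremum runs over all solenoidal $a\in C^\infty(\overline\Omega)$ with fluxes $F$. No other boundary condition is imposed on $a$.

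\begin{theorem}\label{thm:mean}
Suppose that
\begin{equation}\label{mean}
\int_0^T\Lambda(\Omega(t),F(t))\,dt>0.
\end{equation}
\begin{itemize}
\item[(i)] (N-S) has a periodic weak solution.
\item[(ii)] For every $M>0$ there is $\delta>0$, depending on $M$, $X$, $f$ and $\beta$, with the following property. If $G\in C^1(\R;\R^K)$ is $T$-periodic and
\begin{equation}\label{G}
\|G\|_{L^2(0,T)}\le M,\qquad \sup_{0\le t\le T}\Bigl|\int_0^tG\,ds\Bigr|\le\delta,
\end{equation}
then (N-S) with boundary data $\beta+\sum_jG_jh_j$, whose fluxes are $F+G$, has a periodic weak solution.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The choice $a=h$ gives $\Lambda\ge(1-C_s\|h\|_{L^3})\lambda_1$ whenever the right side is nonnegative. So \eqref{KOU} implies \eqref{mean}, and (i) contains \cite[Theorem 2.3]{KOU}. Like \eqref{KOU}, condition \eqref{mean} involves only the domains and the fluxes.

(b) Condition \eqref{mean} is the weakest one that Hopf's method can give: if some solenoidal $H^1$ extension $b$ of $\beta$ has $\int_0^T\lambda(\Omega(t);b(t))\,dt>0$, then \eqref{mean} holds. Indeed, $\lambda(\Omega;\cdot)$ is concave and locally bounded in $H^1$, hence continuous. Smoothing $w$ in $b=h+\rot w$ gives $\lambda(\Omega;b)\le\Lambda(\Omega,F)$.

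(c) Part (ii) admits $G=A\sin(2\pi nt/T)$ for every $A\in\R^K$ and all large $n$.
\end{remark}

The next two corollaries make \eqref{mean} explicit. The first replaces the bound in $L^\infty(0,T)$ on the flux by a bound in $L^1(0,T)$.

\begin{corollary}\label{cor:L1}
Condition \eqref{mean} holds if $\int_0^T\|\nabla h\|_{L^\infty}\,dt<\int_0^T\lambda_1(\Omega(t))\,dt$, where matrices carry the operator norm. For $\Omega(t)=\{R_1(t)<|x|<R_0(t)\}$ it holds if
\[
\int_0^T\frac{|F_1|}{2\pi R_1^3}\,dt<\int_0^T\frac{\pi^2}{(R_0-R_1)^2}\,dt.
\]
\end{corollary}

\begin{corollary}\label{cor:gap}
There is an absolute constant $c_0>0$ with the following property. Let $K=1$. Suppose that, for each $t$, each of the two components of $\R^3\setminus\overline{\Omega(t)}$ contains an open ball of radius $\rho(t)$, and that the two balls are at distance $d(t)\le\rho(t)$. If
\[
|F_1(t)|\le c_0\,\rho(t)^2/d(t)\quad\text{for all }t,
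\]
then \eqref{mean} holds.
\end{corollary}

\begin{remark}\label{rem:gap}
Remove from a ball of radius $3$ a unit ball at a small distance $d$ from its boundary. Corollary \ref{cor:gap} admits $|F_1|\le c_0/d$. On the other hand $h=F_1\nabla q/\|\nabla q\|^2$, where $q$ is the capacitary potential. The classical capacity bound is $\|\nabla q\|^2\le C\log(1/d)$, and H\"older's inequality across the gap gives $\|\nabla q\|_{L^3}^3\ge c/d$. So \eqref{KOU} requires $|F_1|\le Cd^{1/3}\log(1/d)$.
\end{remark}

Finally, let $\Omega(t)=\{R_1(t)<|x|<R_0(t)\}$ with arbitrary smooth $T$-periodic radii $0<R_1<R_0$. We take $X_t$ radial and affine in $|x|$. Then
\[
h=m(t)\frac{x}{|x|^3},\qquad m=-\frac{F_1}{4\pi},
\]
and $\beta^0=\beta-h$ has zero flux through both spheres. We measure the remaining data and the flux by
\begin{gather*}
\mathcal D=\|f\|_{L^2(Q_T)}+\|\wt{\beta^0}\|_{C^1([0,T];H^{3/2})},\\
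\theta=\sup\Bigl\{|I|\,;\ I\text{ an interval},\ \int_I(1+|m|)\,dt=1\Bigr\}\le1.
\end{gather*}
Note that $\mathcal D$ requires one more derivative of $\beta$ than before.

\begin{theorem}\label{thm:shell}
For each $N\ge1$ there is $\delta>0$, depending only on $N$, $T$ and the functions $R_0,R_1$, with the following property. Suppose that $[0,T]$ splits into $N$ intervals on each of which $F_1\ge0$ or $F_1\le0$. If
\begin{equation}\label{shell}
\mathcal D\le\delta\,\theta^{-1/8},
\end{equation}
then (N-S) has a periodic weak solution. Without any assumption on signs, the same holds with $\delta$ depending on $\sup|F_1|$ in place of $N$.
\end{theorem}

\begin{remark}
(a) If $\mathcal D\le\delta$, there is no restriction at all on the size of the flux.

(b) Let $\mathcal D<\infty$ be arbitrary. Then \eqref{shell} holds if $\min|F_1|\ge4\pi(\mathcal D/\delta)^8$. More generally, let $F_1=\mu F_*$, where $F_*$ has finitely many zeros in a period. Then $\theta\to0$ as $|\mu|\to\infty$, so a periodic solution exists for all large $|\mu|$, with no exceptional values.

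(c) No choice of extension reaches these fluxes. Averaging $a$ over rotations, in the manner of \cite{Ta}, gives $\Lambda=\lambda(\Omega;h)$ by concavity. The form
\[
(u\cdot\nabla h,u)=m\int_\Omega(|u|^2-3u_r^2)|x|^{-3}dx
\]
takes both signs on $V(\Omega)$, where $u_r$ is the radial component. Hence $\Lambda\le C-c|F_1|$.
\end{remark}

\section{Preliminaries}
\subsection{The Piola transform}
The map $P_t$ is an isomorphism of Sobolev spaces, locally uniformly in $t$. A change of variables gives
\begin{equation}\label{piola}
\int_{\Omega(t)}P_t\wt u\cdot z\,dx=\int_{\wt\Omega}\wt u\cdot DX_t^{\mathsf T}(z\circ X_t)\,dy.
\end{equation}
The map $z\mapsto DX_t^{\mathsf T}(z\circ X_t)$ is the pull-back of one-forms, so it is a bijection on gradients and on rotation free fields. Taking gradients for $z$, we see that $P_t$ preserves solenoidality and the flux through each boundary component. In particular $F\in C^1$.

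\subsection{Leray's inequality}
The following is Hopf's construction; compare \cite[Lemma 3.1]{KOU}.

\begin{lemma}\label{lem:hopf}
Suppose that $F\equiv0$, and let $\ep>0$. Then $\beta$ has a $T$-periodic solenoidal extension $b$ with $\wt b\in C^1(\R;H^1)$ such that $|(u\cdot\nabla b,u)|\le\ep\|\nabla u\|^2$ for all $t$ and $u\in V(\Omega(t))$.
\end{lemma}
\begin{proof}
Apply a bounded linear solenoidal extension operator on $\wt\Omega$ to $\wt\beta$. The fluxes vanish, so by Proposition \ref{prop:KY} the result is $\rot\wt w$ with a periodic $\wt w\in C^1(\R;H^2)$.

Let $d$ be the distance to $\pt\wt\Omega$. For small $\eta>0$, Hopf's cut-off function $0\le\vartheta\le1$ equals $1$ near the boundary, vanishes for $d\ge\eta$, and satisfies $|\nabla\vartheta|\le\eta/d$. Put $b=P_t\rot(\vartheta\wt w)$. By the Hardy and Sobolev inequalities,
\[
\bigl\||u||b|\bigr\|\le C\bigl(\eta\|\wt w\|_{L^\infty}+\|\nabla\wt w\|_{L^3(d<\eta)}\bigr)\|\nabla u\|\le C\eta^{1/6}\|\wt w\|_{H^2}\|\nabla u\|.
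\]
Since $(u\cdot\nabla b,u)=-(u\cdot\nabla u,b)$, it suffices to take $\eta$ small.
\end{proof}

\subsection{Compactness}
Choose linearly independent $\wt\phi_i\in C^\infty_{0,\sigma}(\wt\Omega)$ with dense span in $V(\wt\Omega)$, and put $\phi_i(t)=P_t\wt\phi_i$.

\begin{lemma}[cf.\ \cite{MT}]\label{lem:cpt}
Let $\wt u_n$ be bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V(\wt\Omega))$. Suppose that, for each $i$, the functions $(u_n,\phi_i)$ with $n$ large are bounded in $H^1(0,T)$. Then a subsequence of $u_n$ converges in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
For each $\ep>0$ there is $N$ such that
\[
\|u\|^2\le\ep\|\nabla u\|^2+N\sum_{i\le N}(u,\phi_i(t))^2\qquad(0\le t\le T,\ u\in V(\Omega(t))).
\]
Otherwise Rellich's theorem would give a time $t$ and a nonzero $u\in V(\Omega(t))$ orthogonal to every $\phi_i(t)$. Along a subsequence, each $(u_n,\phi_i)$ converges uniformly. Applying the inequality to differences shows that this subsequence is Cauchy.
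\end{proof}

\section{Time dependence of the Helmholtz-Weyl decomposition}
We write the decomposition as the inverse of a smooth family of operators between fixed spaces, a standard device in domain perturbation \cite{He}.

\begin{proof}[Proof of Theorem \ref{thm:HW}]
By solving a Neumann problem, every smooth rotation free field is the sum of a gradient and an element of $X_{\rm har}$. So $Z_\sigma(\Omega)$ is the annihilator of the rotation free fields in $C^\infty(\overline\Omega)$. By \eqref{piola}, $P_tZ_\sigma(\wt\Omega)=Z_\sigma(\Omega(t))$. This invariance was found in \cite[Section 4.3]{KOU}.

Let $E$ be the space of $\wt q\in W^{k+1,r}(\wt\Omega)$ which vanish on $\wt\Gamma_0$ and are constant on each $\wt\Gamma_j$. Define
\begin{gather*}
A(t):E\times\bigl(Z_\sigma(\wt\Omega)\cap W^{k+1,r}\bigr)\to W^{k,r}(\wt\Omega),\\
A(t)(\wt q,\wt w)=P_t^{-1}\bigl(\nabla(\wt q\circ X_t^{-1})+\rot P_t\wt w\bigr).
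\end{gather*}
This is a first order differential operator with coefficients smooth in space and time. It is therefore $C^\infty$ in $t$ in the operator norm.

The function $q=\wt q\circ X_t^{-1}$ is uniquely the sum of a harmonic function and a function $p$ with zero trace. Hence $A(t)$ is bijective by Proposition \ref{prop:KY}. Inversion is smooth on the set of isomorphisms, so $A(t)^{-1}$ is $C^\infty$.

Let $L(t)$ be the pulled-back Laplacian, and $L_D(t)$ its restriction to $W^{k+1,r}\cap W_0^{1,r}$. The latter is a smooth family of isomorphisms onto $W^{k-1,r}$. The formulas $\wt p=L_D(t)^{-1}L(t)\wt q$ and $h=\nabla(q-p)$ finish the proof.
\end{proof}

A rotation has zero flux through closed surfaces, so $h_j(t)$ is the harmonic part of $P_tP_0^{-1}h_j(0)$. Consequently $h_j$ and its scalar potential are smooth in $(x,t)$ up to the boundary.

\section{Construction of time periodic solutions}
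\subsection{Choice of the extension}
\begin{lemma}\label{lem:ext}
The function $\Lambda(t)=\Lambda(\Omega(t),F(t))$ is lower semicontinuous. Under \eqref{mean} there exist $\ep>0$, a continuous periodic $\gamma$ with $\int_0^T\gamma\,dt>0$, and a periodic solenoidal extension $b$ of $\beta$ with $\wt b\in C^1(\R;H^1)$, such that
\begin{equation}\label{coer}
\|\nabla u\|^2+(u\cdot\nabla b,u)\ge\ep\|\nabla u\|^2+\gamma(t)\|u\|^2\qquad(u\in V(\Omega(t))).
\end{equation}
\end{lemma}
\begin{proof}
Let $a_0$ be smooth and solenoidal on $\overline{\Omega(t_0)}$ with fluxes $F(t_0)$. Then
\begin{equation}\label{local}
a(t)=P_tP_{t_0}^{-1}a_0+\sum_j\bigl(F_j(t)-F_j(t_0)\bigr)h_j(t)
\end{equation}
is solenoidal with fluxes $F(t)$. Pull back to $\wt\Omega$ the forms $\|u\|^2$ and $\|\nabla u\|^2+(u\cdot\nabla a,u)+C\|u\|^2$, with $C$ large. Their ratios to the same forms at $t_0$ tend to $1$ as $t\to t_0$, uniformly in $\wt u$. Hence $\lambda(\Omega(t);a(t))$ is continuous at $t_0$, which proves lower semicontinuity.

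It follows that $\Lambda$ is an increasing limit of continuous periodic functions. So there is a continuous periodic $\gamma_0<\Lambda$ with positive integral. Near each $t_0$, some field \eqref{local} satisfies
\[
\|\nabla u\|^2+(u\cdot\nabla a(t),u)\ge\gamma_0(t)\|u\|^2\qquad(u\in V(\Omega(t))).
\]
This inequality and the fluxes are preserved by convex combinations. A partition of unity on $\R/T\mathbb Z$ thus gives a periodic $a$, of class $C^1$ in time and smooth in space, which satisfies it for all $t$. Then
\[
\|\nabla u\|^2+(u\cdot\nabla a,u)\ge2\ep\|\nabla u\|^2+\gamma\|u\|^2,\qquad
\gamma=(1-2\ep)\gamma_0-2\ep\sup|\nabla a|.
\]
Fix $\ep\in(0,1/2)$ so small that $\int_0^T\gamma\,dt>0$. Let $b$ be the sum of $a$ and the extension of $\beta-a$ given by Lemma \ref{lem:hopf}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}
It suffices to prove (ii), since (i) is the case $G=0$. Put $H=\sum_jG_jh_j$, and seek $v=u+b+H$ with $b$ from Lemma \ref{lem:ext}. The fields $\pt_tH$ and $H\cdot\nabla H$ are gradients and $\Delta H=0$, so they drop out of the weak formulation.

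Let $V_n(t)=\operatorname{span}\{\phi_1(t),\dots,\phi_n(t)\}$. The Galerkin equations for $u(t)\in V_n(t)$ are
\begin{multline}\label{gal}
(\pt_tu,\phi)+(\nabla u,\nabla\phi)+((u+b)\cdot\nabla u+u\cdot\nabla b,\phi)\\
+(H\cdot\nabla(u+b)+(u+b)\cdot\nabla H,\phi)=\langle f_b,\phi\rangle\qquad(\phi\in V_n(t)),
\end{multline}
where $f_b=f-\pt_tb+\Delta b-b\cdot\nabla b\in L^2(0,T;H^{-1})$. Taking $\phi=u$ and using \eqref{coer}, we get
\begin{equation}\label{en}
\frac{d}{dt}\|u\|^2+\ep\|\nabla u\|^2+2\gamma\|u\|^2\le\ep^{-1}\|f_b\|_{H^{-1}}^2-2\sum_jG_jE_j(t,u),
\end{equation}
where $E_j(t,u)=(u\cdot\nabla h_j+b\cdot\nabla h_j+h_j\cdot\nabla b,u)$. We have $E_j(t,0)=0$ and
\begin{equation}\label{lip}
|E_j(t,u_1)-E_j(t,u_2)|\le C(1+\|u_1\|+\|u_2\|)\|u_1-u_2\|.
\end{equation}
By Gronwall's inequality, the solutions of \eqref{gal} exist on $[0,T]$. If $\|u(0)\|$ and $\|G\|_{L^2}$ stay bounded, then $u$ is bounded in $L^\infty L^2\cap L^2H^1$ uniformly in $n$. By \eqref{gal}, each $(u,\phi_i)$ is then bounded in $H^1(0,T)$ for $n\ge i$. So Lemma \ref{lem:cpt} applies to any such sequence with $n\to\infty$.

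Put $\sigma(t)=\exp(-2\int_t^T\gamma\,ds)$, so that $\sigma(0)<1$. Integrating \eqref{en} gives
\[
\|u(T)\|^2\le\sigma(0)\|u(0)\|^2+A+\mathcal R,
\]
where
\[
A=\ep^{-1}\int_0^T\sigma\|f_b\|_{H^{-1}}^2\,dt,\qquad
\mathcal R=-2\sum_j\int_0^T\sigma G_jE_j(t,u)\,dt.
\]
Define $R>0$ by $(1-\sigma(0))R^2=A+1$.

We claim that there is $n_0$ such that $|\mathcal R|\le1$ whenever $n\ge n_0$, $\|u(0)\|\le R$, and \eqref{G} holds with $\delta=1/n_0$. Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\delta\to0$. Along it, $G\rightharpoonup0$ in $L^2(0,T)$. By Lemma \ref{lem:cpt} and \eqref{lip}, $E_j(t,u)$ converges strongly in $L^2(0,T)$ along a subsequence. Hence $\mathcal R\to0$, a contradiction.

Take $\delta=1/n_0$ and fix $G$ satisfying \eqref{G}. For $n\ge n_0$, the continuous map $u(0)\mapsto u(T)$ sends the closed ball of radius $R$ in $V_n(0)=V_n(T)$ into itself. Brouwer's theorem gives periodic solutions $u_n$ of \eqref{gal}. A subsequence converges strongly in $L^2(Q_T)$, weakly in $L^2H^1$ and weakly-$*$ in $L^\infty L^2$.

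This suffices to pass to the limit for finite sums $\phi=\sum_ic_i(t)\phi_i$ with periodic $c_i\in C^1$. The pull-backs of these sums are dense among the periodic elements of $C^1(\R;V(\wt\Omega))$. So the limit $u$ gives a periodic weak solution $v=u+b+H$. \qed

\subsection{Proofs of the corollaries}
For Corollary \ref{cor:L1}, the choice $a=h$ gives $\Lambda\ge\lambda_1-\|\nabla h\|_{L^\infty}$. In the shell $\|\nabla h\|_{L^\infty}=|F_1|/(2\pi R_1^3)$, and $\lambda_1$ is at least the first Dirichlet eigenvalue $\pi^2/(R_0-R_1)^2$.

For Corollary \ref{cor:gap}, fix $t$ and place the centres of the balls at $\pm(\rho+d/2)e_3$. Write $x=(x',x_3)$ and put
\[
\ell=\tfrac12\sqrt{\rho d}\ge d/2,\qquad \mathcal C=\{|x'|\le\ell,\ |x_3|\le d\}.
\]
Since $\ell^2+(\rho-d/2)^2<\rho^2$, the two lids of the cylinder $\mathcal C$ lie in the two open balls. Fix $\varphi_0\in C_0^\infty(\{|x'|<1\})$ with integral $1$, and let $\varphi=\ell^{-2}\varphi_0(x'/\ell)$. Define
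\[
a=\bigl(-x_3\nabla'\varphi,\ \varphi+\tfrac12x_3^2\Delta'\varphi\bigr)\ \text{ in }\mathcal C,\qquad a=0\ \text{ elsewhere}.
\]
This is Kirchhoff's plate displacement, corrected to be solenoidal. It is smooth and solenoidal away from the lids, hence on $\overline\Omega$. It carries flux $1$ through each horizontal section of $\mathcal C$, so its flux through $\Gamma_1$ is $\pm1$.

In the symmetric gradient the terms $\nabla'\varphi$ cancel, and therefore
\[
|\nabla a+\nabla a^{\mathsf T}|\le C(d\ell^{-4}+d^2\ell^{-5})\le C\rho^{-2}d^{-1}.
\]
The zero extension of $u\in V(\Omega)$ vanishes near the lids, so $\int_{\mathcal C}|u|^2\le4d^2\|\nabla u\|^2$. Hence
\[
|(u\cdot\nabla a,u)|\le Cd\rho^{-2}\|\nabla u\|^2
\]
with an absolute constant $C$. For $c_0=1/(2C)$, the carrier $\pm F_1a$ gives $\Lambda\ge\lambda_1/2>0$. \qed

\section{Time periodic solutions in a spherical shell}
In this section $r=|x|$, a prime denotes $\pt_r$, and $\bar R=\max R_0$. Unless stated otherwise, $c$ and $C$ depend only on $T,R_0,R_1$. In particular they do not depend on $m$. We put
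\[
\tau(s,t)=\int_s^t(1+|m|).
\]

\subsection{The linearized problem}
Consider
\begin{equation}\label{lin}
\pt_tu-\Delta u+h\cdot\nabla u+u\cdot\nabla h+\nabla\pi=g,\qquad\Div u=0,\qquad u|_{\pt\Omega(t)}=0.
\end{equation}
After the Piola transform, this is a variational parabolic equation on $V(\wt\Omega)\subset L^2_\sigma(\wt\Omega)$. Both inner products depend smoothly on $t$, and the other terms are of lower order. We use two standard facts of the linear theory; see \cite[Chapter III]{Sh} and \cite[Chapter III]{Te} for the methods.
\begin{itemize}
\item For $u(s)\in L^2_\sigma$ and $g\in L^1_{\rm loc}L^2+L^2_{\rm loc}H^{-1}$ there is a unique solution in $CL^2\cap L^2_{\rm loc}H^1$, and it satisfies the energy equality.
\item If $g=0$, $m$ is smooth and $u(s)\in V(\Omega(s))$, then $\wt u$ is continuous in $H^1$ on $[s,\infty)$, and smooth up to the boundary for $t>s$.
\end{itemize}
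Let $U(t,s)$ be the solution operator for $g=0$. Since $|\nabla h|\le C|m|$, the energy equality gives
\begin{equation}\label{crude}
\|U(t,s)\|\le e^{C\tau(s,t)}.
\end{equation}

\begin{theorem}\label{thm:lin}
\begin{itemize}
\item[(i)] For every $m$ and $u_0\in V(\Omega(s))$,
\[
\|U(t,s)u_0\|\le Ce^{-(t-s)/\bar R^2}\|\nabla u_0\|.
\]
\item[(ii)] There are $C_*,c_*>0$, with the same dependence as $\delta$ in Theorem \ref{thm:shell}, such that $\|U(t,s)\|\le C_*e^{-c_*\tau(s,t)}$.
\end{itemize}
\end{theorem}

We use the classical poloidal-toroidal expansion. Let $Y$ run through a real orthonormal basis of spherical harmonics of degrees $l\ge1$, and put $L=l(l+1)$. With $\nabla_S$ the gradient on the unit sphere, let
\[
\mathsf P[\psi]=\frac{L\psi}{r^2}Ye_r+\frac{\psi'}{r}\nabla_SY,\qquad
\mathsf T[\chi]=\frac{\chi}{r}\,e_r\times\nabla_SY.
\]
Every $u\in V(\Omega(t))$ is an orthogonal sum of such fields, with $\psi=\psi'=\chi=0$ at $r=R_0,R_1$. Put $\zeta=\psi''-L\psi/r^2$. Then
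\begin{gather*}
\rot\mathsf P[\psi]=\mathsf T[\zeta],\qquad\rot\mathsf T[\chi]=-\mathsf P[\chi],\\
\|\mathsf P[\psi]\|^2=L\int\Bigl(\psi'^2+\frac{L\psi^2}{r^2}\Bigr)dr=-L\int\zeta\psi\,dr,\qquad
\|\mathsf T[\chi]\|^2=L\int\chi^2dr.
\end{gather*}
Here and below, radial integrals and norms of scalar functions are taken over $(R_1(t),R_0(t))$.

We have $h\cdot\nabla u+u\cdot\nabla h=\rot u\times h+\nabla(u\cdot h)$. For $g=0$, the toroidal parts of \eqref{lin} and of its rotation therefore read
\begin{equation}\label{modes}
\pt_t\chi+\frac{m}{r^2}\chi'=\chi''-\frac{L}{r^2}\chi,\qquad
\pt_t\zeta+\Bigl(\frac{m}{r^2}\zeta\Bigr)'=\zeta''-\frac{L}{r^2}\zeta.
\end{equation}
For a parameter $\alpha\in[-l,l+1]$, put
\[
W(r,t)=\int_{R_1(t)}^r\rho^\alpha\zeta(\rho,t)\,d\rho,\qquad
B=\frac m{r^2}+\frac{2\alpha}{r},\qquad
k=\frac{L-\alpha(\alpha-1)}{r^2}-\frac{\alpha m}{r^3}.
\]
Multiplying the second equation of \eqref{modes} by $r^\alpha$ gives
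\begin{equation}\label{W}
\pt_tW'+(BW')'=W'''-kW'.
\end{equation}
The velocity is recovered from $W$ through
\begin{equation}\label{rec}
\|\mathsf P[\psi]\|^2=L\int W\,(r^{-\alpha}\psi)'\,dr,
\end{equation}
where any constant may be subtracted from $W$. The first equation of \eqref{modes} gives
\begin{equation}\label{tor}
\frac12\frac d{dt}\|r^\alpha\chi\|^2+\|(r^\alpha\chi)'\|^2
+\int\Bigl(\frac{L-\alpha^2}{r^2}+\frac{(1-\alpha)m}{r^3}\Bigr)(r^\alpha\chi)^2dr=0.
\end{equation}

\subsection{A maximum principle for the oscillation}
\begin{lemma}\label{lem:avg}
For $j=0,1$ there is a probability density $\varrho_j(\cdot,t)$ on $(R_1,R_0)$ such that $e^{-Cl}\le\varrho_j\le e^{Cl}$ and
\[
W(R_j,t)=\int W\varrho_j\,dr.
\]
\end{lemma}
\begin{proof}
Put $\xi=r/R_{1-j}$. The function $q=\xi^{l+1}-\xi^{-l}$ solves $q''=Lq/r^2$. Since $\psi$ and $\psi'$ vanish at both ends, $\int\zeta q\,dr=0$. Thus $\int W'Q\,dr=0$, where $Q=\xi^{l+1-\alpha}-\xi^{-l-\alpha}$. Now $Q(R_{1-j})=0$ and
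\[
rQ'=(l+1-\alpha)\xi^{l+1-\alpha}+(l+\alpha)\xi^{-l-\alpha}.
\]
The two coefficients are nonnegative with sum $2l+1$, so $e^{-Cl}\le Q'\le e^{Cl}$. Integration by parts gives the assertion with $\varrho_j=Q'/\int Q'dr$.
\end{proof}

Boundary conditions of this kind are familiar from diffusions which jump from the boundary into the interior \cite{BAP}. We need a two-point maximum principle which allows an error in them. Put $\omega=(r-R_1)(R_0-r)$.

\begin{lemma}\label{lem:max}
Suppose that $\alpha m\le0$. Let $y$ be continuous for $t\ge s$ and smooth for $t>s$, with
\[
\pt_ty'+(By')'=y'''-ky'+S.
\]
Suppose that, for a positive $C^1$ function $\ep(t)$,
\begin{equation}\label{bc}
\Bigl|y(R_j,t)-\int y\varrho_j\,dr\Bigr|<\ep(t)\int\omega\varrho_j\,dr\qquad(j=0,1).
\end{equation}
Then $M(t)=\max_r(y+\ep\omega)-\min_r(y-\ep\omega)$ satisfies $M\ge\osc y$, and its upper left Dini derivative satisfies
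\[
D^-M\le-(\min_rk)M+C\ep\bigl(1+\max_r|B|+\max_rk\bigr)+C|\dot\ep|+\|S\|_{L^1}.
\]
\end{lemma}
\begin{proof}
By \eqref{bc}, each boundary value of $y+\ep\omega$ is strictly smaller than an average of this function. So its maximum is attained at an interior point $r_+$. Likewise the minimum of $y-\ep\omega$ is attained at an interior point $r_-$. At these points
\[
|y'(r_\pm)|\le C\ep,\qquad y''(r_+)\le2\ep,\qquad y''(r_-)\ge-2\ep.
\]
Integrating the equation from $r_-$ to $r_+$, we obtain
\[
\pt_ty(r_+)-\pt_ty(r_-)\le C\ep(1+\max|B|)+\|S\|_{L^1}-\int_{r_-}^{r_+}ky'\,dr.
\]
Since $L\ge\alpha(\alpha-1)$ and $\alpha m\le0$, the function $k$ is nonnegative and monotone in $r$. By the second mean value theorem there is $r_*$ between $r_-$ and $r_+$ such that
\[
\int_{r_-}^{r_+}ky'\,dr=k(r_+)\bigl(y(r_+)-y(r_*)\bigr)+k(r_-)\bigl(y(r_*)-y(r_-)\bigr).
\]
The two numbers
\[
y(r_+)-y(r_*)+\ep\omega(r_+),\qquad y(r_*)-y(r_-)+\ep\omega(r_-)
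\]
are nonnegative and have sum $M$. So the integral is at least $(\min k)M-C\ep\max k$.

Finally, $D^-M$ is at most the time derivative of $(y+\ep\omega)(r_+)-(y-\ep\omega)(r_-)$ with $r_\pm$ held fixed. The terms containing $\omega$ contribute at most $C(\ep+|\dot\ep|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
By the energy equality, solutions depend continuously on $u_0\in L^2$ and on $m$ in the uniform norm. In Steps 1 and 2 we may therefore assume that $u_0\in V(\Omega(s))$ and that $m$ is smooth, keeping its sign in Step 2.

\medskip\noindent\emph{Step 1: arbitrary flux.}
Take $\alpha=0$, so that $k=L/r^2$. By \eqref{W} and Lemma \ref{lem:avg}, Lemma \ref{lem:max} applies to $y=W$ with $S=0$ and any constant $\ep>0$. Letting $\ep\to0$ gives
\[
\osc W(t)\le e^{-L(t-s)/\bar R^2}\osc W(s)\le Ce^{-(t-s)/\bar R^2}\|\zeta(s)\|.
\]
By \eqref{rec},
\[
\|\mathsf P[\psi(t)]\|\le C\sqrt L\,\osc W(t)\le Ce^{-(t-s)/\bar R^2}\|\rot\mathsf P[\psi(s)]\|.
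\]
For the toroidal part, \eqref{tor} with $\alpha=1$ gives $\|r\chi(t)\|\le e^{-(t-s)/\bar R^2}\|r\chi(s)\|$. Summing squares over the modes proves (i).

\medskip\noindent\emph{Step 2: flux of one sign.}
Suppose that $m$ does not change sign on $[s,t]$. We prove
\begin{equation}\label{onesign}
\|U(t,s)\|\le Ce^{-c\tau(s,t)}.
\end{equation}
Consider one mode $u=\mathsf P[\psi]+\mathsf T[\chi]$ with $\|u(s)\|=1$. Choose
\[
\alpha=-l/2\ \text{ if }m\ge0,\qquad\alpha=1+l/3\ \text{ if }m\le0.
\]
In both cases
\[
L-\alpha(\alpha-i)\ge\tfrac29l^2\quad(i=0,1,2),\qquad
\min\{-\alpha m,(1-\alpha)m\}\ge\tfrac13l|m|.
\]
Put $\kappa=c_1l(1+|m|)$ and $\mathsf e(t)=e^{-c_1l\tau(s,t)}$, so that $\dot{\mathsf e}=-\kappa\mathsf e$. For small $c_1>0$ we have
\[
k\ge2\kappa,\qquad
k-\frac{B'}2=\frac{L-\alpha(\alpha-2)}{r^2}+\frac{(1-\alpha)m}{r^3}\ge\kappa,
\]
and the coefficient in \eqref{tor} is also at least $\kappa$. Moreover $1+|B|+k+|k'|\le Cl\kappa$. From now on, constants and powers of $l$ are absorbed into factors $e^{Cl}$. By \eqref{tor}, $\|\mathsf T[\chi(t)]\|\le e^{Cl}\mathsf e(t)$.

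The norm $\|u(s)\|$ does not control $\osc W(s)$, so we split off the rough part of $W$. Let $z$ solve the scalar Dirichlet problem
\[
\pt_tz+Bz'=z''-kz,\qquad z(R_j,t)=0,\qquad z(s)=r^\alpha\psi'(s)\in H_0^1.
\]
Since $k-B'/2\ge\kappa$, its energy equality gives $\|z(t)\|\le e^{Cl}\mathsf e(t)$.

The difference $y=W-z$ satisfies the equation of Lemma \ref{lem:max} with $S=k'z$. By Lemma \ref{lem:avg},
\[
y(R_j,t)-\int y\varrho_j\,dr=\int z\varrho_j\,dr,\qquad\int\omega\varrho_j\,dr\ge e^{-Cl}.
\]
So \eqref{bc} holds with $\ep=e^{C_1l}\mathsf e$ for a sufficiently large $C_1$. At the initial time, two integrations by parts give
\[
y(r,s)=-\alpha r^{\alpha-1}\psi+\bigl(\alpha(\alpha-1)-L\bigr)\int_{R_1}^r\rho^{\alpha-2}\psi\,d\rho,
\]
whence $M(s)\le e^{Cl}$. Lemma \ref{lem:max} now yields
\[
D^-M\le-2\kappa M+e^{Cl}\kappa\,\mathsf e.
\]
Comparison with a multiple of $\mathsf e$ gives $M\le e^{Cl}\mathsf e$. By \eqref{rec}, $\|\mathsf P[\psi]\|\le e^{Cl}(\osc y+\|z\|)$. Altogether,
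\[
\|u(t)\|\le\exp\bigl(l\,(C_2-c_1\tau(s,t))\bigr).
\]
If $\tau\ge2C_2/c_1$, the right side is at most $e^{-c_1\tau/2}$ for every $l\ge1$, and we may sum over the modes. For smaller $\tau$ we use \eqref{crude}. This proves \eqref{onesign}.

\medskip\noindent\emph{Step 3: changes of sign.}
In this step $C_*$ may depend on $N$. Composing \eqref{onesign} over the intervals of constant sign gives
\begin{equation}\label{many}
\|U(t,s)\|\le C_*e^{C_*(t-s)-c\tau(s,t)}.
\end{equation}
For general $m$, \eqref{many} follows from \eqref{crude}, with $C_*$ depending on $\sup|m|$.

Let $u=U(\cdot,s)u_0$. Since $\int_s^\infty|m|e^{-2c\tau(s,t)}dt\le1/(2c)$, the energy equality and \eqref{many} give
\[
\int_s^{s+T}\|\nabla u\|^2dt\le C_*\|u_0\|^2.
\]
So $\|\nabla u(s_1)\|\le C_*\|u_0\|$ at some $s_1\in(s,s+T)$. Using (i) after $s_1$ and \eqref{many} before it, we obtain
\begin{equation}\label{slow}
\|U(t,s)\|\le C_*e^{-(t-s)/\bar R^2}.
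\end{equation}
Choose $\eta\in(0,1)$ with $\eta C_*\le(1-\eta)/\bar R^2$. The product of \eqref{many} to the power $\eta$ and \eqref{slow} to the power $1-\eta$ gives (ii). \qed

\subsection{Proof of Theorem \ref{thm:shell}}
Constants may now depend on $C_*$ and $c_*$. Call an interval $I$ a \emph{unit interval} if $\int_I(1+|m|)\,dt=1$. Its length is at most $\theta\le1$. With suprema over unit intervals, put
\[
\|u\|_{\mathcal E}=\|u\|_{L^\infty(\R;L^2)}+\sup_I\|\nabla u\|_{L^2(I;L^2)},\qquad
\|g\|_{\mathcal F}=\sup_I\|g\|_{L^1(I;L^2)+L^2(I;H^{-1})}.
\]
Let $Z_iu=(e_i\times x)\cdot\nabla u-e_i\times u$, $i=1,2,3$, be the generators of rotations, and let $Z_0u=u$. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of $T$-periodic fields, without boundary conditions, with norms
\[
\|u\|_{\mathcal X}=\sum_{i=0}^3\|Z_iu\|_{\mathcal E},\qquad\|g\|_{\mathcal Y}=\sum_{i=0}^3\|Z_ig\|_{\mathcal F}.
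\]

\begin{lemma}\label{lem:S}
For $g\in\mathcal Y$, problem \eqref{lin} has a unique $T$-periodic solution $\mathcal Sg$, and $\|\mathcal Sg\|_{\mathcal X}\le C\|g\|_{\mathcal Y}$.
\end{lemma}
\begin{proof}
Divide $\R$ into consecutive unit intervals $I_n$. Let $u_n$ vanish before $I_n$ and solve \eqref{lin} with force $g\mathbf 1_{I_n}$. The energy equality on unit intervals and Theorem \ref{thm:lin}(ii) give
\[
\|u_n\|_{L^\infty(I_{n+j};L^2)}+\|\nabla u_n\|_{L^2(I_{n+j};L^2)}\le Ce^{-c_*j}\|g\|_{\mathcal F}\qquad(j\ge0).
\]
Every unit interval is covered by two of the $I_n$. So $\mathcal Sg=\sum_nu_n$ is a solution on $\R$ with $\|\mathcal Sg\|_{\mathcal E}\le C\|g\|_{\mathcal F}$.

By Theorem \ref{thm:lin}(ii), a solution bounded in $L^2$ on $\R$ is unique. Hence $\mathcal Sg$ is periodic, and $\mathcal S$ commutes with rotations. Rotations are isometries for both norms. Applying the estimate to difference quotients in the angle gives $\|Z_i\mathcal Sg\|_{\mathcal E}\le C\|Z_ig\|_{\mathcal F}$.
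\end{proof}

\begin{lemma}\label{lem:bil}
For $u,w\in\mathcal X$ we have $\|\Div(u\otimes w)\|_{\mathcal Y}\le C\theta^{1/8}\|u\|_{\mathcal X}\|w\|_{\mathcal X}$.
\end{lemma}
\begin{proof}
At a fixed time, put $A_0(u)=\sum_i\|Z_iu\|$ and $A_1(u)=\sum_i\|Z_iu\|_{H^1}$. The $Z_i$ commute with $\pt_r$ and control the $H^1$ norm on spheres. The embedding $H^1(S^2)\subset L^8(S^2)$ and interpolation in $r$ give
\[
\|u\|_{L^\infty_rL^8(S^2)}\le CA_0(u)^{1/2}A_1(u)^{1/2}.
\]
The Gagliardo-Nirenberg inequality on $S^2$ gives
\[
\|Z_iw\|_{L^2_rL^{8/3}(S^2)}\le CA_0(w)^{3/4}A_1(w)^{1/4}.
\]
By H\"older's inequality in space and time, on a unit interval $I$ we get
\[
\|u\otimes Z_iw\|_{L^2(I;L^2)}\le C|I|^{1/8}\|u\|_{\mathcal X}\|w\|_{\mathcal X}\qquad(0\le i\le3).
\]
The same holds with $u$ and $w$ exchanged. It remains to note that $\Div$ maps $L^2$ into $H^{-1}$, and that $Z_i\Div(u\otimes w)=\Div(Z_iu\otimes w+u\otimes Z_iw)$ for $i\ge1$.
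\end{proof}

We can now finish the proof. Extend $\wt{\beta^0}$ by solving the steady Stokes problem in $\wt\Omega$, and apply $P_t$. This gives a periodic solenoidal extension $b$ of $\beta^0$ with $\|b(t)\|_{H^2}+\|\pt_tb(t)\|\le C\mathcal D$. In particular $\|b\|_{\mathcal X}\le C\mathcal D$. Put
\[
g_0=f-\pt_tb+\Delta b,\qquad g_1=-h\cdot\nabla b-b\cdot\nabla h.
\]
Since $Z_i$ maps $L^2$ into $H^{-1}$, each $Z_ig_0$ is bounded by $C\mathcal D$ in $L^2(I;H^{-1})$. Since $\|g_1(t)\|_{H^1}\le C|m(t)|\mathcal D$, each $Z_ig_1$ is bounded by $C\mathcal D$ in $L^1(I;L^2)$. By Lemma \ref{lem:S}, the field $w_0=b+\mathcal S(g_0+g_1)$ satisfies $\|w_0\|_{\mathcal X}\le C_3\mathcal D$.

By Lemmas \ref{lem:S} and \ref{lem:bil}, the map
\[
w\mapsto w_0-\mathcal S\Div(w\otimes w)
\]
is a contraction of the ball $\|w\|_{\mathcal X}\le2C_3\mathcal D$ into itself if $\theta^{1/8}\mathcal D\le\delta$ with $\delta$ small. Its fixed point $w$ is periodic and solenoidal, and has trace $\beta^0$. Finally, $\pt_th$ and $h\cdot\nabla h$ are gradients and $\Delta h=0$. Therefore $v=h+w$ is a periodic weak solution of (N-S). \qed

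\begin{thebibliography}{99}
\bibitem{BAP} I. Ben-Ari and R. G. Pinsky, Ergodic behavior of diffusions with random jumps from the boundary, Stochastic Process. Appl. 119 (2009), 864--881.
\bibitem{BP} W. Borchers and K. Pileckas, Note on the flux problem for stationary incompressible Navier-Stokes equations in domains with a multiply connected boundary, Acta Appl. Math. 37 (1994), 21--30.
\bibitem{FM} H. Fujita and H. Morimoto, A remark on the existence of the Navier-Stokes flow with non-vanishing outflow condition, GAKUTO Internat. Ser. Math. Sci. Appl. 10 (1997), 53--61.
\bibitem{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.
\bibitem{IM} K. Ilin and A. Morgulis, Instability of a viscous flow between rotating porous cylinders with radial flow, arXiv:1312.2594.
\bibitem{KOU} H. Kanno, T. Okabe and E. Ushikoshi, Helmholtz-Weyl decomposition on a time dependent domain for time periodic Navier-Stokes flows with large flux, arXiv:2310.05068.
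\bibitem{Ko} T. Kobayashi, Time periodic solutions of the Navier-Stokes equations under general outflow condition, Tokyo J. Math. 32 (2009), 409--424.
\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier-Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015), 769--807.
\bibitem{KY1} H. Kozono and T. Yanagisawa, $L^r$-variational inequality for vector fields and the Helmholtz-Weyl decomposition in bounded domains, Indiana Univ. Math. J. 58 (2009), 1853--1920.
\bibitem{KY2} H. Kozono and T. Yanagisawa, Leray's problem on the stationary Navier-Stokes equations with inhomogeneous boundary data, Math. Z. 262 (2009), 27--39.
\bibitem{MT} T. Miyakawa and Y. Teramoto, Existence and periodicity of weak solutions of the Navier-Stokes equations in a time dependent domain, Hiroshima Math. J. 12 (1982), 513--528.
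\bibitem{Mo} H. Morimoto, Time periodic Navier-Stokes flow with nonhomogeneous boundary condition, J. Math. Sci. Univ. Tokyo 16 (2009), 113--123.
\bibitem{MU} H. Morimoto and S. Ukai, Perturbation of the Navier-Stokes flow in an annular domain with the non-vanishing outflow condition, J. Math. Sci. Univ. Tokyo 3 (1996), 73--82.
\bibitem{Ok} T. Okabe, Periodic solutions of the Navier-Stokes equations with the inhomogeneous time-dependent boundary data under the general flux condition, J. Evol. Equ. 11 (2011), 265--286.
\bibitem{Sh} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1997.
\bibitem{Ta} A. Takeshita, A remark on Leray's inequality, Pacific J. Math. 157 (1993), 151--158.
\bibitem{Te} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\end{thebibliography}
\end{document}
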